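\documentclass[12pt]{amsart}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\operatorname{O}}
\newcommand{\Cs}{\mathcal{C}}
\newcommand{\Sy}[2]{\mathcal{S}^{#1,#2}}
\newcommand{\eps}{\varepsilon}

\title[Formal expansion of spiral waves]{On the formal expansion of spiral waves in $\lambda-\omega$ systems: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aguareles, Baldom\`a and M-Seara showed that the frequency and the asymptotic wavenumber of a spiral wave in a $\lambda-\omega$ system receive no correction at any order of the formal expansion in the small parameter $q$. We give a short proof of their theorem, including all its estimates and the construction of the leading order term, by means of explicit barriers and the maximum principle.
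\end{abstract}
\maketitle

\section{Introduction}
Oscillatory chemical and biological media often organise themselves into spirals that turn at a constant speed. Close to a Hopf bifurcation the standard models for them are the $\lambda-\omega$ systems \cite{Kur,Sch}. For a complex unknown $W$ on the plane they take the form
\[
W_t=\Delta W+\lambda(|W|)W+i\big(\omega_0+q\,\omega(|W|)\big)W,
\]
where the small parameter $q$ measures how strongly the local frequency depends on the amplitude. In polar coordinates $(r,\theta)$, a spiral with $n$ arms, $n\ge1$ an integer, is a solution
\[
W=f(r)\exp i\Big((\omega_0+q\Omega)t+n\theta-\int_0^r v(s)\,ds\Big).
\]
If we write $\Delta_n=\partial_r^2+r^{-1}\partial_r-n^2r^{-2}$, the modulus $f$ and the local wavenumber $v$ obey
\begin{align}
0&=\Delta_n f+f\big(\lambda(f)-v^2\big),\label{eqf}\\
0&=fv'+\frac{fv}{r}+2f'v+qf\big(\Omega-\omega(f)\big).\label{eqv}
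\end{align}
The relevant solutions are those for which
\begin{equation}\label{bc}
\begin{gathered}
f(0)=v(0)=0,\qquad f>0\text{ and $v$ has constant sign for }r>0,\\
f\text{ and $v$ have finite limits and $f'\to0$ as }r\to\infty.
\end{gathered}
\end{equation}
The limit of $v$ is called the \emph{asymptotic wavenumber}.

Kopell and Howard \cite{KH} proved that such spirals exist, for a selected value of $\Omega$, when $\lambda$ and $\omega$ are decreasing and $q$ is small. Greenberg \cite{Gre} and Hagan \cite{Hag} studied them by perturbation methods, and Hagan's matched expansions predict an exponentially small asymptotic wavenumber for the complex Ginzburg-Landau equation. Aguareles, Baldom\`a and M-Seara \cite{ABS17} showed, for a general class of systems, that the problem can be solved to all orders in $q$, and that every coefficient of the asymptotic wavenumber vanishes. Later, in \cite{ABS23}, they proved the exponential formula in the Ginzburg-Landau case. The class considered in \cite{ABS17}, and here, is given by:
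\begin{itemize}
\item[(A1)] $\lambda,\omega\in C^\infty(\R)$, with $\lambda(0)=1$, $\lambda(1)=0$ and $d:=-\lambda'(1)>0$.
\item[(A2)] $(x\lambda(x))''<0$ for $x>0$.
\end{itemize}

The purpose of this paper is to give a simpler proof of the main theorem of \cite{ABS17}. The original proof takes from \cite{AB} the leading order modulus $f_0$, along with its monotonicity, a bound for $rf_0'/f_0$ and its precise asymptotics. The linearised equation is then rewritten as an integral equation involving modified Bessel functions, and the main effort goes into showing that the integral operator is a contraction for a norm weighted by $f_0'$.

We keep from \cite{ABS17} the order by order scheme and the integration that selects the frequency. The rest is replaced by three observations. First, the functions $(r^2/(r^2+B))^{n/2}$ are lower solutions of the equation for $f_0$ when $B$ is large and upper solutions when $B$ is small, which produces $f_0$ at once. Second, after dividing $f$ by $f_0$ the linearised operator obeys the maximum principle on the whole half line, and a constant plus a Gaussian is a barrier for it. Third, one comparison argument at infinity bounds all the derivatives of $f_0$ and of the later coefficients, so the induction reduces to adding exponents. Bessel functions, the contraction estimate and the monotonicity of $f_0$ are not needed. Beyond elementary analysis, we quote only the classical theorem on lower and upper solutions on a compact interval.

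The separate tools have a long history. Division by a positive solution is a usual device in Ginzburg-Landau theory, see Lassoued and Mironescu \cite{LM}. For $n=1$ and $\lambda(x)=1-x^2$, our linear equations are those of the zero Fourier mode in del Pino, Juneman and Musso \cite[Section 2]{PJM}, where they are solved by variation of parameters and a nondegeneracy theorem. Existence and uniqueness of $f_0$ are known from \cite{CEQ,HH} in the cubic case, and from \cite{AB,INSZ} for general nonlinearities. Our uniqueness argument is a one-dimensional relative of that of Brezis and Oswald \cite{BO}. The function $r/\sqrt{r^2+B}$ is Fetter's approximation of the vortex profile \cite{Fet}, and barriers for vortex profiles are used, for instance, in \cite{AG,Ren}. Classes of symbols similar to the ones below appear in \cite[Appendix A]{CGP}.

Section \ref{sec:main} defines formal solutions and states the theorem. In Section \ref{sec:proof} we derive the equations for the coefficients, construct $f_0$ and carry out the induction. The proofs of three auxiliary lemmas close that section.

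\section{Main result: the formal spiral}\label{sec:main}
Equations \eqref{eqf}-\eqref{eqv} are invariant under $(q,v)\mapsto(-q,-v)$, which leads to the series
\begin{equation}\label{exp}
f=\sum_{k\ge0}f_k(r)q^{2k},\qquad v=q\sum_{k\ge0}v_k(r)q^{2k},\qquad \Omega=\sum_{k\ge0}\Omega_kq^{2k}.
\end{equation}
Here $f_k\in C^2(0,\infty)$ and $v_k\in C^1(0,\infty)$ are continuous up to $r=0$. We call \eqref{exp} a \emph{formal solution} if \eqref{eqf}-\eqref{eqv} hold at each order in $q$, when $\lambda(f)$ and $\omega(f)$ are replaced by their Taylor series at $f_0$. The boundary conditions are imposed on the coefficients:
\begin{equation}\label{fbc}
\begin{gathered}
f_0\ge0,\qquad \lim_{r\to\infty}f_0(r)=1,\\
f_k(0)=v_k(0)=0\quad\text{and}\quad f_k,\ v_k\text{ are bounded, for all }k\ge0.
\end{gathered}
\end{equation}

Following \cite{ABS17}, we write $\psi\in\OO^{l,j}_m$ if $\psi=\OO(r^m)$ as $r\to0$ and $\psi=\OO(r^{-l}\log^jr)$ as $r\to\infty$, and we put $\OO^l_m=\OO^{l,0}_m$. In the proof we use instead one class for each end of the half line. We set $\Cs=C^\infty([0,\infty))$ and
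\[
\Sy{l}{j}=\big\{\psi\in C^\infty(0,\infty):\ \psi^{(i)}=\OO(r^{-l-i}\log^jr)\text{ as }r\to\infty,\text{ for all }i\ge0\big\}.
\]

The following is \cite[Theorem 2.2]{ABS17}, with the additional conclusion \eqref{strong}.

\begin{theorem}\label{main}
Let (A1)-(A2) hold. A formal solution \eqref{exp} of \eqref{eqf}-\eqref{eqv} satisfying \eqref{fbc} exists if and only if
\[
\Omega_0=\omega(1)\qquad\text{and}\qquad\Omega_k=0\quad\text{for all }k\ge1.
\]
In that case it is unique, $0<f_0<1$ for $r>0$, and
\begin{equation}\label{strong}
\begin{gathered}
r^{-n}f_k\in\Cs,\qquad v_k\in\Cs\cap\Sy{1}{2k+1}\qquad(k\ge0),\\
1-f_0\in\Sy{2}{0},\qquad f_k\in\Sy{2}{2k}\qquad(k\ge1).
\end{gathered}
\end{equation}
In particular, $f_0=\OO(r^n)$ as $r\to0$, $1-f_0=\OO(r^{-2})$ as $r\to\infty$,
\[
f_0'\in\OO^3_{n-1},\qquad f_0''\in\OO^4_{\max\{n-2,0\}},
\]
and
\begin{align*}
&f_k\in\OO^{2,2k}_n,&&f_k'\in\OO^{3,2k}_{n-1},&&f_k''\in\OO^3_{\max\{n-2,0\}}&&(k\ge1),\\
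&v_k\in\OO^{1,2k+1}_1,&&v_k'\in\OO^{2,2k+1}_0,&&v_k''\in\OO^{3,2k+1}_0&&(k\ge0).
\end{align*}
Thus $f_k$ for $k\ge1$, and $f_k',v_k,v_k'$ for $k\ge0$, tend to zero as $r\to\infty$. When $\omega$ is monotone, $v_0$ has constant sign.
\end{theorem}

\begin{remark}
Since $(x^2\lambda')'=x(x\lambda)''$, hypothesis (A2) gives
\begin{equation}\label{mono}
\lambda'(x)<0\qquad\text{for }x>0.
\end{equation}
This is the only use we make of (A2), so the theorem remains true with \eqref{mono} in its place.
\end{remark}

\begin{remark}
Like the theorem in \cite{ABS17}, this is a statement about the coefficients of \eqref{exp}. It does not estimate the remainder for an actual solution of \eqref{eqf}-\eqref{bc}, and the sign condition on $v$ enters only through its last assertion.
\end{remark}

\section{Solving order by order: proof of Theorem \ref{main}}\label{sec:proof}
Subtracting $\omega(1)$ from both $\omega$ and $\Omega$ leaves the equations unchanged. We therefore assume that $\omega(1)=0$, and the condition on the frequency becomes $\Omega_k=0$ for all $k\ge0$.

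We shall use the following consequences of the product and chain rules:
\[
\Sy{l}{j}\cdot\Sy{l'}{j'}\subset\Sy{l+l'}{j+j'},\qquad \partial_r\Sy{l}{j}\subset\Sy{l+1}{j},
\]
and $H(\psi)\in\Sy{0}{0}$ whenever $\psi\in\Sy{0}{0}$ and $H\in C^\infty(\R)$. Likewise $1/\psi\in\Sy{0}{0}$ if $\psi\in\Sy{0}{0}$ is positive and has a positive limit at infinity.

\subsection{Differential equations for the coefficients}
For a smooth function $\phi>0$ on $(0,\infty)$, let
\[
D_\phi\psi=\frac{(r\phi^2\psi)'}{r\phi^2}=\psi'+\Big(\frac1r+\frac{2\phi'}{\phi}\Big)\psi.
\]
The product rule gives
\begin{equation}\label{product}
\Delta_n(\phi y)=y\,\Delta_n\phi+\phi\,D_\phi y'.
\end{equation}

At order zero, \eqref{eqf} and \eqref{fbc} read
\begin{equation}\label{f0}
\Delta_nf_0+f_0\lambda(f_0)=0,\qquad f_0\ge0,\quad f_0(0)=0,\quad\lim_{r\to\infty}f_0(r)=1.
\end{equation}
Proposition \ref{prop:f0} below shows that this problem has exactly one solution, and that it is positive for $r>0$. We put $D=D_{f_0}$, $\eps=q^2$ and
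\[
f=f_0(1+u),\qquad u=\sum_{k\ge1}u_k\eps^k,\qquad v=qV,\qquad V=\sum_{k\ge0}v_k\eps^k,
\]
so that $f_k=f_0u_k$ for $k\ge1$. Dividing \eqref{eqf} by $f_0$ and \eqref{eqv} by $qf$, and using \eqref{product}, we obtain the equivalent system
\begin{align}
Du'&=(1+u)\big[\lambda(f_0)-\lambda(f_0+f_0u)+\eps V^2\big],\label{equ}\\
DV&=\omega(f_0+f_0u)-\frac{2u'V}{1+u}-\Omega.\label{eqV}
\end{align}
With $a=-f_0\lambda'(f_0)$, the terms in $\eps^k$ give
\begin{align}
Du_k'-au_k&=b_k&&(k\ge1),\label{uk}\\
Dv_k&=c_k-\Omega_k&&(k\ge0),\label{vk}
\end{align}
where $c_0=\omega(f_0)$, $b_1=v_0^2$, $c_1=f_0\omega'(f_0)u_1-2u_1'v_0$, and so on.

Only the shape of $b_k$ and $c_k$ matters. Apart from $\Omega$, the right hand sides of \eqref{equ}-\eqref{eqV} are power series in $u$, $\eps V^2$ and $u'V$, whose coefficients are smooth functions of $f_0$. Hence, for $k\ge1$, both $b_k$ and $c_k$ are finite sums of products
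\begin{equation}\label{monomial}
H(f_0)\,\psi_1\cdots\psi_N,\qquad N\ge1,\quad H\in C^\infty(\R),
\end{equation}
in which each factor $\psi_1,\dots,\psi_N$ is of one of the types
\begin{equation}\label{factors}
u_i\ \ (\text{order }i),\qquad v_iv_j\ \ (\text{order }i+j+1),\qquad u_i'v_j\ \ (\text{order }i+j),
\end{equation}
and the orders add up to $k$. The third type does not occur in $b_k$, and the only term of order $k$ in the right hand side of \eqref{equ} that contains $u_k$ is $au_k$. So $b_k$ involves only $u_i,v_i$ with $i<k$, while $c_k$ involves only these and $u_k$.

\subsection{The leading order modulus}
We need three facts about scalar equations. They concern existence, the origin and infinity, and each is applied both to $f_0$ and to \eqref{uk}. Their proofs are given in Subsection \ref{sec:lemmas}.

\begin{lemma}\label{lem:ex}
Let $p$ and $G$ be continuous on $(0,\infty)$ and $(0,\infty)\times\R$, respectively. Let $y_-\le y_+$ be $C^2$ functions on $(0,\infty)$ such that
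\[
y_-''+py_-'\ge G(r,y_-),\qquad y_+''+py_+'\le G(r,y_+).
\]
Then $y''+py'=G(r,y)$ has a solution on $(0,\infty)$ with $y_-\le y\le y_+$.
\end{lemma}

\begin{lemma}\label{lem:zero}
Let $\phi=r^n\sigma$, where $\sigma\in\Cs$ is positive on $[0,\infty)$.
\begin{itemize}
\item[(i)] The right inverse of $D_\phi$ given by
\[
T_\phi\psi(r)=\frac1{r\phi(r)^2}\int_0^rt\,\phi(t)^2\psi(t)\,dt
\]
maps each $C^m([0,\infty))$, $m\ge0$, into itself, and $T_\phi\psi(0)=0$.
\item[(ii)] Let $G\in C^\infty([0,\infty)\times\R)$ and let $y$ solve $D_\phi y'=G(r,y)$ on $(0,\infty)$. If $\phi y=\OO(1)$ and $G(r,y(r))=\OO(1+|y(r)|)$ as $r\to0$, then $y\in\Cs$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:inf}
Let $p,\alpha\in\Sy{0}{0}$, $h\in\Sy{2}{j}$ and $A\in C^\infty(\R)$, and let $y$ solve
\[
y''+py'-\big(\alpha+A(y)\big)y=h
\]
on $(0,\infty)$. If, as $r\to\infty$, $y$ is bounded and $\alpha+A(y)\to d>0$, then $y\in\Sy{2}{j}$.
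\end{lemma}

\begin{proposition}\label{prop:f0}
Problem \eqref{f0} has exactly one solution. It satisfies $0<f_0<1$ for $r>0$ and $1-f_0\in\Sy{2}{0}$, and $f_0=r^n\sigma$ with $\sigma\in\Cs$ positive on $[0,\infty)$.
\end{proposition}

\begin{proof}
\emph{Existence.} For $B>0$ let $s=r^2/(r^2+B)$ and $g_B=s^{n/2}$. From $rs'=2s(1-s)$ we get $rg_B'=n(1-s)g_B$, and then
\[
r^2\Delta_ng_B=r(rg_B')'-n^2g_B=-s\big[n^2+n(n+2)(1-s)\big]g_B.
\]
Since $s/r^2=(1-s)/B$, it follows that
\[
\Delta_ng_B+g_B\lambda(g_B)=(1-s)\,g_B\left[\frac{\lambda(s^{n/2})}{1-s}-\frac{n^2+n(n+2)(1-s)}{B}\right].
\]
The first quotient in the bracket is continuous and positive for $0\le s<1$, by \eqref{mono}, and tends to $nd/2$ as $s\to1$. So it lies between two positive constants. The second lies between $n^2/B$ and $2n(n+1)/B$. Thus the bracket is positive everywhere for some large $B=B_1$, and negative everywhere for some small $B=B_2<B_1$. Lemma \ref{lem:ex}, with $p=1/r$ and $G=n^2y/r^2-y\lambda(y)$, gives a solution of the equation such that
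\begin{equation}\label{squeeze}
\frac{r^n}{(r^2+B_1)^{n/2}}\le f_0(r)\le\frac{r^n}{(r^2+B_2)^{n/2}}.
\end{equation}
These bounds imply the conditions in \eqref{f0}, and also $0<f_0<1$.

\emph{Behaviour at both ends.} By \eqref{squeeze}, $\sigma=r^{-n}f_0$ lies between two positive constants near $r=0$. By \eqref{product} and $\Delta_nr^n=0$, it solves $D_{r^n}\sigma'=-\sigma\lambda(r^n\sigma)$. Hence $\sigma\in\Cs$ by Lemma \ref{lem:zero}. Next, write $(1-y)\lambda(1-y)=yA(y)$, where $A$ is smooth and $A(0)=d$. The function $y=1-f_0$ tends to zero at infinity and solves
\[
y''+\frac{y'}r-\Big(\frac{n^2}{r^2}+A(y)\Big)y=-\frac{n^2}{r^2}.
\]
Hence $y\in\Sy{2}{0}$ by Lemma \ref{lem:inf}.

\emph{Uniqueness.} Let $D=D_{f_0}$ for the solution just found. We first note that
\begin{equation}\label{unique}
z\in\Cs,\quad z\,Dz'\ge0,\quad\lim_{r\to\infty}z(r)=0\qquad\Longrightarrow\qquad z\equiv0.
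\end{equation}
Indeed, $rf_0^2zz'$ vanishes at $r=0$ and has derivative $rf_0^2\big((z')^2+z\,Dz'\big)\ge0$. So $z^2$ is nondecreasing, and it tends to zero.

Now write any solution of \eqref{f0} as $g=f_0(1+z)$. Then $1+z\ge0$, $z\to0$ at infinity and, by \eqref{product},
\[
Dz'=(1+z)\big[\lambda(f_0)-\lambda(f_0+f_0z)\big].
\]
As $g$ is bounded, so are $f_0z$ and the bracket, and Lemma \ref{lem:zero} gives $z\in\Cs$. By \eqref{mono} the bracket has the sign of $z$. Therefore \eqref{unique} applies, and $g=f_0$.
\end{proof}

\subsection{The remaining coefficients. An induction argument}
We first solve \eqref{uk} and \eqref{vk} for a general right hand side. We write $T=T_{f_0}$.

\begin{proposition}\label{prop:lin}
Let $h\in\Cs\cap\Sy{2}{j}$, with $j\ge0$, and let $\mu\in\R$.
\begin{itemize}
\item[(i)] The equation $Dy'-ay=h$ has exactly one solution for which $f_0y$ is bounded on $(0,\infty)$. This solution belongs to $\Cs\cap\Sy{2}{j}$.
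\item[(ii)] The equation $Dy=h-\mu$ has a bounded solution on $(0,\infty)$ if and only if $\mu=0$. The only one is then $y=Th$, which belongs to $\Cs\cap\Sy{1}{j+1}$ and vanishes at $r=0$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) We have $Dy'=y''+py'$ with $p=1/r+2f_0'/f_0$. By Proposition \ref{prop:f0}, $p\in\Sy{1}{0}$ and $rp\to2n+1$ as $r\to0$. Moreover $a\in\Cs\cap\Sy{0}{0}$ tends to $d$ at infinity, and $a>0$ for $r>0$ by \eqref{mono}.

Let $U=M+e^{-r^2}$ with $M>0$. The function
\[
DU'=(4r^2-2-2rp)\,e^{-r^2}
\]
does not depend on $M$, is bounded, and tends to $-4n-4$ as $r\to0$. So it is at most $-1$ on some interval $(0,\delta]$. On $[\delta,\infty)$ the function $a$ has a positive lower bound. Hence, for $M$ large,
\[
DU'-aU\le-1\qquad\text{on }(0,\infty).
\]
Lemma \ref{lem:ex}, with $G=ay+h$ and $y_\pm=\pm U\sup|h|$, now gives a bounded solution.

Every solution with $f_0y$ bounded lies in $\Cs$ by Lemma \ref{lem:zero}, and in $\Sy{2}{j}$ by Lemma \ref{lem:inf} with $\alpha=a$ and $A=0$. The difference $z$ of two such solutions satisfies $z\,Dz'=az^2\ge0$, so it vanishes by \eqref{unique}.

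(ii) The general solution is $y=Th-\mu\,T1+\kappa/(rf_0^2)$ with $\kappa\in\R$. By Lemma \ref{lem:zero}, $Th$ and $T1$ belong to $\Cs$ and vanish at $r=0$. So $y$ is bounded near the origin exactly when $\kappa=0$. Since $rf_0^2h\in\Sy{1}{j}$, its primitive belongs to $\Sy{0}{j+1}$. Multiplying by $1/(rf_0^2)\in\Sy{1}{0}$ gives $Th\in\Sy{1}{j+1}$. Finally $T1\sim r/2$ as $r\to\infty$, because $f_0\to1$. So $y$ is bounded at infinity exactly when $\mu=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{prop:f0} determines $f_0$. We show by induction on $k$ that \eqref{uk}-\eqref{vk} can be solved up to order $k$, subject to \eqref{fbc}, if and only if $\Omega_0=\dots=\Omega_k=0$, and that the solution is then unique and satisfies
\begin{equation}\label{ind}
u_i\in\Cs\cap\Sy{2}{2i}\quad(1\le i\le k),\qquad v_i\in\Cs\cap\Sy{1}{2i+1}\quad(0\le i\le k).
\end{equation}

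Since $\omega(1)=0$, the function $c_0=\omega(f_0)$ is the product of $1-f_0$ and a smooth function of $f_0$. Thus $c_0\in\Cs\cap\Sy{2}{0}$, and Proposition \ref{prop:lin}(ii) is the case $k=0$.

Let $k\ge1$ and assume the assertion for $k-1$. We may suppose that $\Omega_0=\dots=\Omega_{k-1}=0$, since otherwise there is no solution. Coefficients that obey \eqref{ind} satisfy
\[
u_i\in\Sy{2}{2i},\qquad v_iv_j\in\Sy{2}{2(i+j+1)},\qquad u_i'v_j\in\Sy{4}{2(i+j)+1}\subset\Sy{2}{2(i+j)}.
\]
That is, a factor of order $m$ in \eqref{factors} lies in $\Cs\cap\Sy{2}{2m}$. Any product \eqref{monomial} of such factors with total order $k$ then lies in $\Cs\cap\Sy{2}{2k}$.

This applies first to $b_k$. By Proposition \ref{prop:lin}(i) there is exactly one $u_k$ with $f_k=f_0u_k$ bounded. It lies in $\Cs\cap\Sy{2}{2k}$, and in particular $f_k(0)=0$. The same count now applies to $c_k$. By Proposition \ref{prop:lin}(ii) a bounded $v_k$ exists if and only if $\Omega_k=0$. It is then $v_k=Tc_k\in\Cs\cap\Sy{1}{2k+1}$, and $v_k(0)=0$. This completes the induction.

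Proposition \ref{prop:f0} and \eqref{ind} give \eqref{strong}, from which the listed estimates follow. At the origin, $r^{-n}f_k\in\Cs$ implies $f_k^{(i)}=\OO(r^{\max\{n-i,0\}})$, while $v_k\in\Cs$ and $v_k(0)=0$ imply $v_k=\OO(r)$ and $v_k',v_k''=\OO(1)$. At infinity the estimates are contained in the definition of $\Sy{l}{j}$, once we note that $r^{-4}\log^{2k}r=\OO(r^{-3})$.

Lastly, $v_0=T\big(\omega(f_0)-\omega(1)\big)$ and $0<f_0<1$. Hence $v_0\ge0$ if $\omega$ is nonincreasing, and $v_0\le0$ if $\omega$ is nondecreasing. If $\omega(0)\ne\omega(1)$, the integrand does not vanish for small $t>0$, and the inequality is strict for all $r>0$. Otherwise $\omega$ is constant on $[0,1]$ and $v_0\equiv0$.
\end{proof}

\subsection{Proof of the auxiliary lemmas}\label{sec:lemmas}

\subsubsection{Proof of Lemma \ref{lem:ex}}
We use the following classical theorem (see \cite{CS} or \cite{DH}). Let $I$ be a compact interval, let $g$ be continuous on $I\times\R$, and let $y_-\le y_+$ in $C^2(I)$ satisfy $\ddot y_-\ge g(t,y_-)$ and $\ddot y_+\le g(t,y_+)$. Then $\ddot y=g(t,y)$ has a solution on $I$ with $y_-\le y\le y_+$.

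A new variable $t$ with $dt/dr=\exp(-\int_1^rp)$ brings our equation and inequalities to this form, with $g=G/(dt/dr)^2$. So for each $N\ge2$ there is a solution $y_N$ on $1/N\le r\le N$ lying between $y_-$ and $y_+$. On a fixed compact interval $y_N$ and $\ddot y_N$ are bounded uniformly in $N$, and hence so is $\dot y_N$. By the Arzel\`a-Ascoli theorem a subsequence converges in $C^1$ on every compact interval. By the equation it converges in $C^2$, and the limit is the required solution.\qed

\subsubsection{Proof of Lemma \ref{lem:zero}}
Rescaling the variable of integration, we find
\[
T_\phi\psi(r)=\frac r{\sigma(r)^2}\int_0^1t^{2n+1}\sigma(rt)^2\psi(rt)\,dt.
\]
This proves (i). It also shows that, near the origin, $\psi=\OO(r^{-m})$ implies $T_\phi\psi=\OO(r^{1-m})$ for $0\le m\le n$.

For (ii), put $\psi(r)=G(r,y(r))$. Both $y$ and $\psi$ are $\OO(r^{-n})$, and the equation gives $y'=T_\phi\psi+\kappa/(r\phi^2)$ for some constant $\kappa$. If $\kappa\ne0$, then $|y|$ would grow like $r^{-2n}$ as $r\to0$. Therefore
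\[
y'=T_\phi\psi.
\]
If $y=\OO(r^{-m})$ with $1\le m\le n$, then $\psi=\OO(r^{-m})$, so $y'=\OO(r^{1-m})$, and integration from $r$ to $1$ gives $y=\OO(r^{1-m})$. After $n$ such steps $y$ is bounded. Then $y'=\OO(r)$, and $y$ extends continuously to $r=0$. Finally, if $y\in C^m([0,\infty))$, then so is $\psi$, and by (i) so is $y'$. By induction $y\in\Cs$.\qed

\subsubsection{Proof of Lemma \ref{lem:inf}}
The equation shows that $y$ is smooth on $(0,\infty)$. Put $\beta=\alpha+A(y)$ and $Pz=z''+pz'-\beta z$. All estimates below refer to $r\to\infty$. We claim that, for any weight $w=r^{-l}\log^jr$ and any smooth $z$,
\begin{equation}\label{claim}
z=\OO(1),\quad Pz=\OO(w)\qquad\Longrightarrow\qquad z,\ z'=\OO(w).
\end{equation}

Since $p$ is bounded, $Pw/w$ and $Pr/r$ tend to $-d$. Fix $R>1$ such that $\beta>0$, $Pw\le-dw/2$ and $Pr\le0$ on $[R,\infty)$. Then fix $M$ such that $|z(R)|\le Mw(R)$ and $|Pz|\le Mdw/2$ on $[R,\infty)$. For $\delta>0$, the functions
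\[
Z=Mw+\delta r\pm z
\]
are positive at $R$, tend to $+\infty$, and satisfy $PZ\le0$ on $[R,\infty)$. At a negative interior minimum we would have $PZ\ge-\beta Z>0$. So $Z\ge0$, and letting $\delta\to0$ gives $|z|\le Mw$.

It follows that $(z')'+pz'=\OO(w)$. On $[r,r+1]$ the weight is $\OO(w(r))$, so the mean value theorem gives a point $\xi$ in this interval with $z'(\xi)=\OO(w(r))$. Integrating the first order linear equation for $z'$ from $\xi$ to $r$, with $p$ bounded, we get $z'(r)=\OO(w(r))$. This proves \eqref{claim}.

Now let $w_m=r^{-2-m}\log^jr$. We prove by induction on $m$ that
\[
y^{(m)},\ y^{(m+1)}=\OO(w_m).
\]
For $m=0$ this is \eqref{claim}, since $Py=h$. Suppose it holds for all indices less than $m$. For $1\le i\le m$ we then have $y^{(i)}=\OO(w_{i-1})=\OO(r^{-i})$, and so $\beta^{(i)}=\OO(r^{-i})$ by the chain rule. Differentiating $Py=h$ a total of $m$ times gives
\[
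Py^{(m)}=h^{(m)}+\sum_{i=1}^m\binom mi\Big(\beta^{(i)}y^{(m-i)}-p^{(i)}y^{(m-i+1)}\Big).
\]
The $i$-th term of the sum is $\OO(r^{-i}w_{m-i})=\OO(w_m)$, and $h^{(m)}=\OO(w_m)$. As $y^{(m)}$ is bounded at infinity, \eqref{claim} completes the induction. Hence $y\in\Sy{2}{j}$.\qed

\end{document}
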